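\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alt}[1]{{\sf A}_{#1}}
\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\mat}[1]{{\sf M}_{#1}}
\newcommand{\dih}[1]{{\sf D}_{#1}}
\newcommand{\Sp}[2]{{\sf Sp}_{#1}(#2)}
\newcommand{\SL}[2]{{\sf SL}_{#1}(#2)}
\newcommand{\GL}[2]{{\sf GL}_{#1}(#2)}
\newcommand{\GaL}[2]{\Gamma{\sf L}_{#1}(#2)}
\newcommand{\POp}[2]{{\sf P}\Omega^+_{#1}(#2)}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\aut}[1]{{\sf Aut}\,#1}
\newcommand{\inn}[1]{{\sf Inn}\,#1}
\newcommand{\CD}{{\sf CD}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Two-arc-transitive graphs and product action]{Two-arc-transitive graphs and wreath products in product action}
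\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Praeger and Schneider studied the finite connected graphs admitting a
2-arc-transitive group that lies in a wreath product in product action and
has a transitive, non-regular minimal normal subgroup. They found two such
graphs, showed that any other must come from one particular class of
inclusions into wreath products, and asked whether this class yields an
example. We prove that it does not, which completes the classification. The
proof rests on a new theorem about permutation groups: if a subgroup of
$\sym\Delta\wr\sy\ell$ has a non-abelian transitive minimal normal subgroup
$M$, then, apart from exceptions involving four families of simple groups,
every composition factor of a point stabiliser in $M$ has multiplicity
divisible by~$\ell$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with highly symmetric graphs whose vertex set is a
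Cartesian power in a way that is respected by the symmetry group. All groups
and graphs are finite, and graphs are simple and undirected. A
\emph{$2$-arc} is a triple $(\alpha,\beta,\gamma)$ of vertices in which
$\alpha$ and $\gamma$ are distinct neighbours of $\beta$. A graph $\Gamma$ is
\emph{$(G,2)$-arc-transitive} if $G\leq\aut\Gamma$ is transitive on vertices
and on 2-arcs. Since Praeger's reduction theorem~\cite{Pra}, the study of
these graphs has concentrated on groups $G$ with a vertex-transitive minimal
normal subgroup. Such a subgroup is a \emph{plinth} of $G$, and a group that
has one is \emph{innately transitive}.

Throughout, $\Delta$ is a set with $|\Delta|\geq2$, $\ell\geq2$ is an
integer, and $W=\sym\Delta\wr\sy\ell$ acts on $\Omega=\Delta^\ell$ in product
action. Baddeley, Praeger and Schneider~\cite{BPS06} divided into six classes
the inclusions $G\leq W$ in which $G$ has a non-abelian plinth and permutes
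the $\ell$ coordinates transitively. Li, Praeger and Schneider~\cite{LPS}
then asked which innately transitive subgroups of $W$ can act
2-arc-transitively on a connected graph with vertex set $\Omega$. For a
non-regular plinth they found two graphs. They proved
in~\cite[Theorem~1.1]{LPS} that for any other graph the inclusion $G\leq W$
must belong to the class $\CD_{2\not\sim}$, which is defined in
Section~\ref{cs}. Whether a graph of this last kind exists is posed as a
problem in the introduction of~\cite{LPS}.

Our first main result solves this problem.

\begin{theorem}\label{main}
Let $\Gamma$ be a connected $(G,2)$-arc-transitive graph with vertex set
$\Omega$, where $G\leq W$ is innately transitive with a non-regular plinth
$M$. Then the inclusion $G\leq W$ is not in the class $\CD_{2\not\sim}$.
Consequently $\ell=2$ and one of the following holds.
\begin{enumerate}
\item[(a)] $M\cong\alt6$ and $\Gamma$ is Sylvester's double six graph, on
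$6^2$ vertices.
\item[(b)] $M\cong\Sp44$ and $\Gamma$ is the graph on $120^2$ vertices
constructed in~\cite{LPS}.
\end{enumerate}
\end{theorem}

The class $\CD_{2\not\sim}$ is hard to treat by inspection. Every
factorisation of every non-abelian simple group gives rise to inclusions in
this class, and a point stabiliser in the plinth need not be the product of
its projections to the simple factors; see~\cite{PS07} and
Example~\ref{ex1}. Instead of determining the stabiliser, we count its
composition factors. For the application to graphs we need to do this in the
presence of a group $Y$ of operators; $Y$-composition factors are recalled in
Section~\ref{ops}, and for $Y=1$ they are the usual composition factors.

\begin{theorem}\label{divide}
Let $G\leq W$ be innately transitive with plinth
$M=T_1\times\cdots\times T_k$, where the $T_i$ are isomorphic to a
non-abelian simple group $T$, and let $\omega\in\Omega$. Then at least one of
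the following holds.
\begin{enumerate}
\item[(a)] The group $G$ permutes the $\ell$ coordinates transitively and,
for every normal subgroup $Y$ of $G_\omega$ contained in the base group of
$W$, the number of $Y$-composition factors of $M_\omega$ isomorphic to any
given group is divisible by $\ell$. In particular, $|M_\omega|$ is an
$\ell$-th power.
\item[(b)] The group $T$ is $\alt6$, $\mat{12}$, $\POp8q$, or $\Sp4{2^a}$
with $a\geq2$, and $M_\omega\cap T_i\neq1$ for all $i$.
\end{enumerate}
\end{theorem}

Case~(b) cannot be omitted: in the action of $\alt6$ on $6^2$ points the
stabiliser has order~10. The following consequence was known when $M_\omega$
is a full diagonal subgroup of $M$; see~\cite[Corollary~1.3]{BPS06}.

\begin{corollary}\label{simplestab}
If an innately transitive group has a plinth $M$ that is not simple, while
$M_\omega$ is simple, then the group is not contained in any wreath product
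$W$ as above.
\end{corollary}

Our method also applies to graphs that are not 2-arc-transitive. The
\emph{local action} of a vertex-transitive group $G\leq\aut\Gamma$ is the
group $G_\omega^{\Gamma(\omega)}$ induced by $G_\omega$ on the set
$\Gamma(\omega)$ of neighbours of a vertex $\omega$. It is 2-transitive
precisely when $\Gamma$ is $(G,2)$-arc-transitive.

\begin{theorem}\label{local}
Let $\Gamma$ be a connected graph with vertex set $\Omega$, and let
$G\leq W\cap\aut\Gamma$ be innately transitive with a non-regular plinth $M$.
Suppose that the local action of $G$ is primitive, and that it is
$2$-transitive, or almost simple, or of prime degree. Then $\ell=2$ and $M$
is one of the simple groups $\alt6$, $\mat{12}$, $\POp8q$, $\Sp4{2^a}$.
\end{theorem}

Section~\ref{examples} contains two examples, the second of which shows that
primitivity of the local action is not enough in Theorem~\ref{local}. In
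Section~\ref{cs} we recall how an inclusion $G\leq W$ is encoded by a
Cartesian system of subgroups of the plinth, and Section~\ref{ops} collects
what we need on groups with operators.

The centre of the argument is Theorem~\ref{additive}. If $D=L_1L_2$ is a
group factorisation, then $|D|\,|L_1\cap L_2|=|L_1|\,|L_2|$. The
corresponding identity for composition factors is false in general, as
$\alt5=\alt4{\sf C}_5$ shows. Theorem~\ref{additive} says that it is true,
with operators and for any number of subgroups, when the subgroups are
subdirect in a direct product of arbitrary finite groups. The non-abelian
factors are controlled by a graph, which we show in Section~\ref{strips} to
be a forest. We deduce Theorem~\ref{divide} in Section~\ref{stab}, and the
two theorems on graphs in Section~\ref{final}.

The results depend on the classification of the finite simple groups. It
enters through the factorisation theorems quoted in Section~\ref{cs}, a lemma
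on characters used in Section~\ref{strips}, the solubility of outer
automorphism groups, and the list of transitive linear groups.

Groups act on the right. We write $[D:L]$ for the set of right cosets of $L$
in $D$, and $D^\infty$ for the last term of the derived series of $D$. The
projection of a direct product onto its $i$-th factor is denoted by
$\sigma_i$, and a subgroup is \emph{subdirect} if every $\sigma_i$ maps it
onto the whole factor.

\section{Examples of inclusions}\label{examples}

Both examples belong to the class $\CD_{2\not\sim}$. They use the
correspondence between inclusions and Cartesian systems described in the next
section, and are not needed in the proofs.

\begin{example}\label{ex1}
Let $T=\alt5=AB$ with $A\cong\alt4$ and $B\cong\dih{10}$, so that $A\cap B$
has order~2. Put $E=\{(x,y)\in B\times B\mid xy^{-1}\in B'\}$, and consider
the subgroups
$$
K_1=A\times A\times E\quad\mbox{and}\quad K_2=E\times A\times A
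$$
of $M=T^4$. Each has index $1800$, and
$K_1\cap K_2=\{(x,x,y,y)\mid x,y\in A\cap B\}$ has index $1800^2$. The group
$X=\langle(1\,2),(1\,3)(2\,4)\rangle$ is transitive on the four simple
factors of $M$ and on $\{K_1,K_2\}$. Hence $G=M\rtimes X$, acting on the
cosets of $(K_1\cap K_2)X$, is an innately transitive subgroup of
$\sy{1800}\wr\sy2$. Here $M_\omega$ is a Klein four-group that meets every
simple factor trivially. So the abstract structure of $M_\omega$ does not by
itself exclude a 2-arc-transitive graph of valency~4. This is why operators
appear in Theorem~\ref{divide}.
\end{example}

\begin{example}\label{ex2}
Let $\Sigma$ be Sylvester's graph. The group $T=\alt6$ is arc-transitive on
$\Sigma$, with vertex stabiliser $A\cap B\cong\dih{10}$, where $A$ and $B$
are non-conjugate subgroups isomorphic to $\alt5$. Let $\Gamma$ be the graph
on ordered pairs of vertices of $\Sigma$ in which two pairs are joined when
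they are adjacent in both coordinates. As $\Sigma$ is connected and not
bipartite, $\Gamma$ is connected. The group $G=T\wr\sy2$ acts on $\Gamma$
with non-regular plinth $T^2$, and its local action is the primitive group
$\dih{10}\wr\sy2$ of degree~25. As in~\cite[Example~2.1]{BPS06}, the
subgroups $A\times B$ and $B\times A$ give an inclusion
$G\leq\sy{36}\wr\sy2$ in the class $\CD_{2\not\sim}$. Thus neither
Theorem~\ref{main} nor Theorem~\ref{local} extends to all primitive local
actions.
\end{example}

\section{Product actions and Cartesian systems}\label{cs}

We call a sequence $(L_1,\ldots,L_\ell)$ of subgroups of a group $D$ a
\emph{Cartesian system} if $D$ is transitive on
$[D:L_1]\times\cdots\times[D:L_\ell]$. In that case
$D=L_j\bigl(\bigcap_{j'\neq j}L_{j'}\bigr)$ for each $j$. This is the notion
introduced in~\cite{BPS04}, following Kov\'acs~\cite{Kov}, except that we
allow some of the $L_j$ to equal $D$.

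\begin{lemma}\label{basic}
Let $(L_1,\ldots,L_\ell)$ be a Cartesian system in $D$.
\begin{enumerate}
\item[(a)] Given $g_1,\ldots,g_\ell\in D$, there is $g\in D$ with
$L_j^{g_j}=L_j^g$ for all $j$.
\item[(b)] Let $L_j\leq\widehat L_j\leq D$ for each $j$, and put
$\widehat D=\bigcap_j\widehat L_j$. Then $(\widehat L_j)_j$ is a Cartesian
system in $D$, and $\widehat D$ is transitive on
$\prod_j[\widehat L_j:L_j]$. In particular, $(L_j\cap\widehat D)_j$ is a
Cartesian system in $\widehat D$ with the same intersection as $(L_j)_j$.
\item[(c)] The images of the $L_j$ in any quotient of $D$ form a Cartesian
system.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), choose $g$ with $L_jg=L_jg_j$ for all $j$. For~(b), the natural map
$\prod_j[D:L_j]\to\prod_j[D:\widehat L_j]$ is surjective and commutes with
$D$. The set $\prod_j[\widehat L_j:L_j]$ is one of its fibres, and so is an
orbit of its stabiliser $\widehat D$. Part~(c) for $D/N$ follows from~(b)
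with $\widehat L_j=L_jN$.
\end{proof}

Now let $G\leq W$, $M=T_1\times\cdots\times T_k$ and $\omega$ be as in
Theorem~\ref{divide}. By~\cite[Proposition~2.1]{BPS04}, $M$ lies in the base
group of $W$. Let $K_j$ be the stabiliser in $M$ of the $j$-th coordinate of
$\omega$. Then $(K_1,\ldots,K_\ell)$ is a Cartesian system of proper
subgroups of $M$, with intersection $M_\omega$. Since $G=MG_\omega$, the
group $G_\omega$ is transitive on the $T_i$ and has the same orbits on the
coordinates as $G$. It permutes the $K_j$ by conjugation in the same way as
it permutes the coordinates. Conversely, a Cartesian system of $\ell$ proper
subgroups of equal order, which are permuted by $G_\omega$ and intersect in
$M_\omega$, gives an inclusion of $G$ into such a wreath
product~\cite[Theorem~1.4]{BPS04}.

The inclusion $G\leq W$ is in the class $\CD_{2\not\sim}$ if $G$ is
transitive on the coordinates, exactly two of the groups $\sigma_1(K_j)$ are
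proper subgroups of $T_1$, and these two are not conjugate under $G_\omega$.
This never happens when $M$ is simple, for then all the $\sigma_1(K_j)=K_j$
are conjugate under $G_\omega$.

We shall use three known results.

\begin{lemma}[{\cite[Lemma~5.2]{BPS04}}]\label{equal}
If a non-abelian simple group $T$ is the product of two proper subgroups $A$
and $B$ of equal order, then $A\cong B$, and $T$ and $A$ are as in
Table~$\ref{tab}$.
\end{lemma}

\begin{table}[ht]
$$
\begin{array}{|c|c|c|}
\hline
T & A & |A\cap B|=|A|^2/|T|\\
\hline\hline
\alt6 & \alt5 & 10\\
\hline
\mat{12} & \mat{11} & 660\\
\hline
\POp8q & \Omega_7(q) & |{\sf G}_2(q)|\\
\hline
\Sp4q,\ q\geq4\mbox{ even} & \Sp2{q^2}.2 & 4(q^2+1)\\
\hline
\end{array}
$$
\caption{Factorisations with factors of equal order}\label{tab}
\end{table}

In each row $A$ is almost simple, and its socle $A'$ has index at most~2.

\begin{lemma}[{\cite[Theorem~6.1(a)]{BPS06}, \cite[Table~V]{BP98}}]\label{three}
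Suppose that $G$ is transitive on the coordinates. Then
$\sigma_1(K_j)\neq T_1$ for at most three values of $j$. If there are three
such values, then the three projections are pairwise non-isomorphic.
\end{lemma}

\begin{lemma}\label{intrans}
If $G$ is intransitive on the coordinates, then case~{\rm(b)} of
Theorem~$\ref{divide}$ holds.
\end{lemma}

\begin{proof}
By~\cite[Theorem~3.1(iv)]{BPS08} there are two orbits, and the intersections
$K^{(1)}$ and $K^{(2)}$ of the $K_j$ over these orbits form a full
factorisation of $M$. Put $A=\sigma_i(K^{(1)})$ and $B=\sigma_i(K^{(2)})$.
Full factorisations were classified in~\cite{BP98,PS02};
see~\cite[Theorem~4.1]{BPS08}. The classification says that $A'\leq K^{(1)}$
and $B'\leq K^{(2)}$, that $T$ is one of the groups in Table~\ref{tab}, and
it lists the possible $A$ and $B$. In every entry of that list
$|A:A'|\leq2$, $|B:B'|\leq2$ and $|A\cap B|=|A|\,|B|/|T|\geq10$. Hence
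$1\neq A'\cap B'\leq M_\omega\cap T_i$.
\end{proof}

\section{On groups with operators}\label{ops}

Fix a finite group $Y$. A \emph{$Y$-group} is a finite group $H$ on which $Y$
acts by automorphisms. A \emph{$Y$-composition series} of $H$ is a chain of
$Y$-invariant subgroups from $1$ to $H$, each normal in the next, that cannot
be refined to a longer such chain. By the Jordan--H\"older theorem its
factors, the \emph{$Y$-composition factors}, do not depend on the series.

Let $c(H)$ be the sum of the abstract isomorphism types of these factors,
taken in the free abelian group on the isomorphism types of finite groups.
For a $Y$-invariant subgroup $L$ of $H$, normal or not, put
$$
c(H:L)=c(H)-c(L).
$$
This element determines $|H:L|$, and it equals $c(H/L)$ if $L$ is normal. If
$L$ and $N$ are $Y$-invariant and $L$ normalises $N$, then the isomorphism
$LN/N\cong L/(L\cap N)$ gives
\begin{equation}\label{diamond}
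c(LN:L)=c(N:N\cap L).
\end{equation}

An \emph{affine map} of an abelian group $E$ is an automorphism, called its
\emph{linear part}, followed by a translation.

\begin{lemma}\label{affine}
Let $B$ be a $Y$-group, and let $B\rtimes Y$ act by affine maps on a finite
abelian group $E$. Suppose that $Y$ fixes $0$ and that $B$ induces a soluble
transitive group on $E$. If $B_0$ is the stabiliser of $0$ in $B$, then
$c(B:B_0)=c(E)$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, and may assume $E\neq0$. The linear parts make $E$
a module for $B\rtimes Y$. Suppose that $E_1$ is a proper non-zero submodule,
and let $B_1$ be its setwise stabiliser in $B$ in the affine action. The
inductive hypothesis applies to $B$ on $E/E_1$ and to $B_1$ on $E_1$. It
gives $c(B:B_1)=c(E/E_1)$ and $c(B_1:B_0)=c(E_1)$, and we add these
equations.

So let $E$ be an irreducible module, and hence an elementary abelian
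$p$-group. Factoring out the kernel of the action of $B$, we may assume that
$B$ is faithful and soluble. The translations in $B$ form a submodule of $E$.
If this is $E$, then $B=E\rtimes B_0$ and the result follows. Otherwise $B$
contains no non-trivial translation. Choose a minimal normal subgroup $A$ of
$B\rtimes Y$ inside $B$; it is an $r$-group for some prime $r$. The vectors
fixed by the linear parts of all elements of $A$ form a proper submodule,
which must be zero. Hence $r\neq p$, and so $A$ fixes a point of $E$ in the
affine action. This point is unique, since the difference of two such points
is fixed by the linear parts. It is therefore fixed by $B$, contrary to
transitivity.
\end{proof}

We also need a normal series that is compatible with epimorphisms. For a
normal subgroup $A\neq1$ of a group $L$, let $\rad_L(A)$ be the intersection
of the normal subgroups $B$ of $L$ such that $B<A$ and $A/B$ is a chief
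factor of $L$. Put $\rad_L(1)=1$. Then $\rad_L(A)$ is the smallest normal
subgroup $B\leq A$ of $L$ for which $A/B$ is a product of minimal normal
subgroups of $L/B$. Define
$$
R_0(L)=L\quad\mbox{and}\quad R_{s+1}(L)=\rad_L(R_s(L)).
$$
This series decreases strictly until it reaches~$1$.

\begin{lemma}\label{radical}
If $\pi:L\to\overline L$ is an epimorphism, then
$\pi(R_s(L))=R_s(\overline L)$ for all $s$.
\end{lemma}

\begin{proof}
Let $A$ be normal in $L$ and put $\overline A=\pi(A)$. The image of a minimal
normal subgroup under an epimorphism is minimal normal or trivial, so
$\rad_{\overline L}(\overline A)\leq\pi(\rad_L(A))$. On the other hand, if
$\overline A/\overline B$ is a chief factor of $\overline L$, then
$A/(A\cap\pi^{-1}(\overline B))$ is a chief factor of $L$. This gives the
reverse inclusion, and the lemma follows by induction on $s$.
\end{proof}

\section{The graph of strips}\label{strips}

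Let $N$ be the direct product of a set $\mathcal S$ of non-abelian simple
groups. A \emph{strip} will mean a subgroup $X\neq1$ of $N$ such that each
projection $\pi_{X,S}:X\to S$, for $S\in\mathcal S$, is trivial or an
isomorphism; these are the full strips of~\cite{BPS06}. In the second case
$X$ \emph{covers} $S$. By Scott's lemma~\cite{Sco}, a subdirect subgroup of
$N$ is a direct product of strips, exactly one of which covers each member of
$\mathcal S$. We call these the strips of the subgroup.

Suppose now that $N$ is normal in a group $D$, and that $L_1,\ldots,L_\ell$
are subgroups of $D$ such that every $L_j\cap N$ is subdirect in $N$. The
\emph{graph of strips} is the following bipartite graph. Its vertices are the
members of $\mathcal S$ and the pairs $(j,X)$ where $X$ is a strip of
$L_j\cap N$, and $S$ is joined to $(j,X)$ when $X$ covers $S$. There is
exactly one edge for each pair $(j,S)$.

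\begin{theorem}\label{forest}
If $(L_1,\ldots,L_\ell)$ is a Cartesian system in $D$, then the graph of
strips is a forest.
\end{theorem}

For $D=N$, cycles of strips are excluded in the proofs
of~\cite[Theorem~5.1]{BPS06} and~\cite[Theorem~1.2]{PS18}, because a
non-abelian simple group has no fixed-point-free automorphism. Here we do not
know in advance that the subgroups $L_j\cap N$ form a Cartesian system in
$N$, and we use an averaging argument instead.

\begin{proof}
By~\cite[Lemma~4.1]{HSTV}, every non-abelian simple group $S$ has a
non-principal irreducible character that extends to a rational-valued
character $\chi$ of $\aut S$. Fix one such $\chi$ for each isomorphism type.
As $\chi$ is a class function, it is then unambiguously defined on the
automorphism group of any group of that type. By Schur's orthogonality
relations, for every $a\in\aut S$,
\begin{equation}\label{orth}
\sum_{s\in\inn S}\chi(sa)=0\quad\mbox{and}\quad
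\sum_{s\in\inn S}\chi(sa)^2=|S|.
\end{equation}

Label the edge between $(j,X)$ and $S$ with the isomorphism $\pi_{X,S}$. If
$Z$ is a cycle through $S$, then composing the labels and their inverses
around $Z$ gives an automorphism $h_Z$ of $S$. The number $\chi(h_Z)$ does
not depend on the starting point. Since $\chi$ is real, it does not depend on
the direction either. Put
$$
\Phi(L_1,\ldots,L_\ell)=\sum_Z\chi(h_Z),
$$
where each cycle, viewed as a set of edges, is counted once. Conjugating all
the $L_j$ by the same element of $D$ does not change $\Phi$. Hence, by
Lemma~\ref{basic}(a), the number
$\Phi(L_1^{n_1},\ldots,L_\ell^{n_\ell})$ is the same for all
$n_1,\ldots,n_\ell\in N$.

Choose the $n_j$ independently and uniformly at random. Identifying each
strip $X$ of $L_j\cap N$ with $X^{n_j}$ by conjugation, we obtain the same
graph as before. The label of the edge corresponding to $(j,S)$ is now
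followed by conjugation by the $S$-component of $n_j$. These components, one
for each edge, are independent and uniformly distributed.

Let $Z$ be a cycle, pick one of its edges, and fix the components belonging
to all other edges of the graph. Then $h_Z$ is uniformly distributed on a
coset of the group of inner automorphisms. By~\eqref{orth}, $\chi(h_Z)$ has
conditional mean $0$ and conditional mean square $1$. If $Z'$ is a different
cycle, we may pick the edge of $Z$ outside $Z'$, and we find that
$\chi(h_Z)\chi(h_{Z'})$ has mean $0$. Thus $\Phi$ has mean $0$, and the mean
of $\Phi^2$ is the number of cycles. As $\Phi$ is constant, there are no
cycles.
\end{proof}

\begin{corollary}\label{euler}
In the situation of Theorem~$\ref{forest}$, suppose that $D$ is a $Y$-group
and that $N$ and all the $L_j$ are $Y$-invariant. If $H=\bigcap_jL_j$, then
$$
c(N:N\cap H)=\sum_{j=1}^\ell c(N:N\cap L_j).
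$$
\end{corollary}

\begin{proof}
An element of $N$ lies in $H$ if and only if, for each vertex $(j,X)$, its
components in the factors covered by $X$ are the projections of a single
element of $X$. As the graph is a forest, it follows that $N\cap H$ is a
direct product of strips, one for each connected component.

The group $Y$ acts on the graph, and each connected component involves just
one isomorphism type of simple group. To a $Y$-orbit consisting of $m$
vertices, or of $m$ edges, in components of type $S$, assign the isomorphism
type of $S^m$ as its weight. Then $\mathcal S$ has total weight $c(N)$. The
vertices $(j,X)$ with a given $j$ have total weight $c(N\cap L_j)$, and the
edges have total weight $\ell c(N)$.

Root each component at its centre or, if the centre is an edge, at the end of
that edge in $\mathcal S$. The set of roots is $Y$-invariant and has total
weight $c(N\cap H)$. Sending every other vertex to the first edge on its path
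to the root is a $Y$-equivariant bijection onto the set of edges. Therefore
$$
c(N)+\sum_jc(N\cap L_j)=c(N\cap H)+\ell c(N),
$$
which is the required equation.
\end{proof}

\section{Subdirect Cartesian systems}\label{subdirect}

The groups $D_i$ in the next theorem are arbitrary finite groups. This
generality is needed, since in the application they are unknown subgroups of
the simple factors of the plinth.

\begin{theorem}\label{additive}
Let $D=D_1\times\cdots\times D_k$ be a $Y$-group in which $Y$ permutes the
factors $D_i$. Let $(L_1,\ldots,L_\ell)$ be a Cartesian system of
$Y$-invariant subdirect subgroups of $D$, and put $H=\bigcap_jL_j$. Then
$$
c(D:H)=\sum_{j=1}^\ell c(D:L_j).
$$
\end{theorem}

We first deal with the abelian normal subgroups on which $D^\infty$ acts
non-trivially. A finite abelian group on which $D$ acts is \emph{completely
reducible} if it is a direct sum of simple $\mathbb ZD$-modules.

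\begin{lemma}\label{onto}
Let $D$ and the $L_j$ be as in Theorem~$\ref{additive}$. Let
$N=N_1\times\cdots\times N_k$, where $N_i$ is an abelian normal subgroup of
$D_i$. Suppose that $N$ is completely reducible, that $D^\infty$ acts
non-trivially on each simple submodule of $N$, and that
$\sigma_i(N\cap L_j)=N_i$ for all $i$ and $j$. Then the natural map
$N\to\bigoplus_jN/(N\cap L_j)$ is surjective.
\end{lemma}

\begin{proof}
Write the group $N^*$ of linear characters of $N$ additively, so that
$N^*=N_1^*\oplus\cdots\oplus N_k^*$. It is completely reducible, and
$D^\infty$ acts non-trivially on each of its simple submodules. Let
$\Lambda_j\leq N^*$ be the annihilator of $N\cap L_j$. This is an
$L_j$-submodule, and the hypothesis on projections says that
\begin{equation}\label{noone}
\Lambda_j\cap N_i^*=0\quad\mbox{for all $i$ and $j$.}
\end{equation}
Suppose that the map is not surjective. Then there are
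$\lambda_j\in\Lambda_j$, not all zero, with $\sum_j\lambda_j=0$.

Let $\mathcal V$ be the set of homogeneous components of the $D_i$-modules
$N_i^*$, for $i=1,\ldots,k$. Since $\sigma_i(L_j)=D_i$, each member of
$\mathcal V$ is homogeneous as an $L_j$-module, and different members inside
the same $N_i^*$ have non-isomorphic simple $L_j$-submodules. Thus every
homogeneous component of the $L_j$-module $N^*$ is the sum of a subset
$\kappa$ of $\mathcal V$ having at most one member in each $N_i^*$. The part
of $\lambda_j$ lying in this homogeneous component again belongs to
$\Lambda_j$.

Form a bipartite graph on $\mathcal V$ and these pairs $(j,\kappa)$, joining
$(j,\kappa)$ to $V\in\kappa$ when $\lambda_j$ has a non-zero component in
$V$. By~\eqref{noone}, no pair $(j,\kappa)$ has valency~1. Since
$\sum_j\lambda_j=0$, no member of $\mathcal V$ has valency~1. There is at
least one edge, and so there is a cycle
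$$
V_0,\ (j_1,\kappa_1),\ V_1,\ \ldots,\ (j_t,\kappa_t),\ V_t=V_0.
$$
Extend the notation periodically. For every $r$, the modules $V_{r-1}$ and
$V_r$ lie in different summands $N_i^*$. Also $j_r\neq j_{r+1}$, since the
sets $\kappa$ belonging to one value of $j$ are disjoint.

We transfer this cycle to a graph of strips. Let $J$ be the intersection of
the maximal normal subgroups of $D^\infty$, and use bars for images in $D/J$.
Then $\overline{D^\infty}$ is a direct product of non-abelian simple groups,
one factor $D^\infty/U$ for each maximal normal subgroup $U$ of $D^\infty$.
Each $U$ contains all but one of the $D_i^\infty$. As
$\sigma_i(L_j^\infty)=D_i^\infty$, the group $L_j^\infty$ maps onto every
$D^\infty/U$. Hence $\overline{L_j}\cap\overline{D^\infty}$ is a product of
strips. Being perfect, it equals $\overline{L_j^\infty}$. So the factors
corresponding to $U$ and $U'$ are covered by the same strip of this group
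precisely when $L_j^\infty\cap U=L_j^\infty\cap U'$. By
Lemma~\ref{basic}(c) and Theorem~\ref{forest}, the resulting graph of strips
is a forest.

Let $C_r$ be the kernel of the action of $D^\infty$ on $V_r$. It is a proper
subgroup of $D^\infty$, and it contains $D_i^\infty$ unless $V_r\leq N_i^*$.
For $j=j_r$ we therefore have
$$
L_j^\infty C_{r-1}=L_j^\infty C_r=C_{r-1}C_r=D^\infty.
$$
Moreover $L_j^\infty\cap C_{r-1}=L_j^\infty\cap C_r$, because $V_{r-1}$ and
$V_r$ are sums of copies of the same simple $L_j$-module.

Choose a maximal normal subgroup $U_0$ of $D^\infty$ containing $C_0$. Given
a maximal normal subgroup $U_{r-1}\geq C_{r-1}$, put
$U_r=(L_j^\infty\cap U_{r-1})C_r$ with $j=j_r$. The equations above show that
$U_r$ is a maximal normal subgroup of $D^\infty$, that
$L_j^\infty\cap U_r=L_j^\infty\cap U_{r-1}$, and that $U_r\neq U_{r-1}$. Thus
the factors corresponding to $U_{r-1}$ and $U_r$ are distinct, and are both
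joined to a vertex of the form $(j_r,X)$. Since $j_r\neq j_{r+1}$, we have
constructed an infinite walk that never immediately retraces an edge. A
finite forest has no such walk, and this contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{additive}$]
We use induction on $|D|$, and may assume $D\neq1$. Let $s$ be the largest
integer such that $R_s(D_i)\neq1$ for some $i$. Put $P_i=R_s(D_i)$,
$P=\prod_iP_i$ and $Q_j=R_s(L_j)$. Each $P_i$ is a direct product of minimal
normal subgroups of $D_i$, possibly empty. By Lemma~\ref{radical},
$\sigma_i(Q_j)=P_i$ for all $i$ and $j$. We distinguish three cases, and
define a subgroup $N$ in each.
\begin{enumerate}
\item[(i)] If $P$ is non-abelian, let $N=P'$.
\item[(ii)] If $P$ is abelian and $[P,D^\infty]\neq1$, let $N=[P,D^\infty]$.
\item[(iii)] If $P$ is abelian and $[P,D^\infty]=1$, let $N=P$.
\end{enumerate}
In each case $N$ is non-trivial and $Y$-invariant, and $N=\prod_iN_i$ with
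$N_i$ normal in $D_i$. Put $\widehat H=\bigcap_jL_jN$. The inductive
hypothesis, applied to $D/N$, gives $c(D:\widehat H)=\sum_jc(D:L_jN)$. In
view of~\eqref{diamond}, it remains to prove that
\begin{equation}\label{goal}
c(\widehat H:H)=\sum_jc(N:N\cap L_j).
\end{equation}
By Lemma~\ref{basic}(b), the group $\widehat H$ is transitive on
$F=\prod_j[L_jN:L_j]$, with point stabiliser $H$.

In case~(i), $N$ is a direct product of non-abelian simple groups. The
subgroup $N\cap L_j$ contains $Q_j'$, and so it projects onto each simple
factor. Corollary~\ref{euler} and~\eqref{diamond} give
$c(HN:H)=\sum_jc(N:N\cap L_j)$. In particular
$|HN:H|=|F|=|\widehat H:H|$, so that $\widehat H=HN$ and~\eqref{goal} holds.

In the other two cases $N$ is abelian. Identify the coset $L_jn$, for
$n\in N$, with the image of $n$ in $N/(N\cap L_j)$. Then $F$ becomes the
abelian group $\bigoplus_jN/(N\cap L_j)$. The group $\widehat H\rtimes Y$
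acts on $F$ by affine maps whose linear parts are induced by conjugation on
$N$, and $Y$ fixes $0$. The subgroup $N$ acts by translations. Its orbit
through $0$ is a subgroup $F_0\cong N/(N\cap H)$, which is invariant under
the linear parts. Hence $\widehat H\rtimes Y$ acts by affine maps on
$E=F/F_0$. Here $\widehat H$ is transitive and the stabiliser of $0$ in
$\widehat H$ is $HN$. By~\eqref{diamond} we have $c(HN:H)=c(F_0)$,
so~\eqref{goal} is equivalent to
$$
c(\widehat H:HN)=c(E).
$$

In case~(ii), $N$ is the sum of those simple submodules of $P$ on which
$D^\infty$ acts non-trivially. Further, $N\cap L_j$ contains
$[Q_j,L_j^\infty]$, which projects onto $[P_i,D_i^\infty]=N_i$.
Lemma~\ref{onto} now shows that $E=0$, and so both sides vanish. In
case~(iii), $\widehat H\cap D^\infty$ acts on $E$ by translations. Thus
$\widehat H$ induces a soluble group on $E$, and the equation follows from
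Lemma~\ref{affine}.
\end{proof}

\section{The composition factors of a point stabiliser}\label{stab}

In this section $G$, $M=T_1\times\cdots\times T_k$ and $\omega$ are as in
Theorem~\ref{divide}, and $K_1,\ldots,K_\ell$ are as in Section~\ref{cs}.

\begin{lemma}\label{fixed}
Suppose that $G_\omega$ is transitive on the $K_j$, and that the normaliser
of $T_1$ in $G_\omega$ normalises one of the $K_j$. Then case~{\rm(a)} of
Theorem~$\ref{divide}$ holds.
\end{lemma}

\begin{proof}
Let $G_\omega$ act on $\{1,\ldots,k\}$ and on $\{1,\ldots,\ell\}$ as it acts
on the $T_i$ and on the $K_j$. By hypothesis there is a
$G_\omega$-equivariant map $\tau:\{1,\ldots,k\}\to\{1,\ldots,\ell\}$.

Consider subgroups $D=\prod_iD_i$, with $D_i\leq T_i$, together with
Cartesian systems $(L_j)_j$ in $D$, such that
$$
\bigcap_jL_j=M_\omega,\quad D_i^x=D_{ix}\quad\mbox{and}\quad L_j^x=L_{jx}
\quad\mbox{for all $i$, $j$ and $x\in G_\omega$.}
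$$
One example is $D=M$ with $L_j=K_j$. Choose an example with $|D|$ minimal.
Put $\widehat L_j=\prod_i\sigma_i(L_j)$ and
$\widehat D=\bigcap_j\widehat L_j=\prod_i\bigcap_j\sigma_i(L_j)$. By
Lemma~\ref{basic}(b), $\widehat D$ with the system $(L_j\cap\widehat D)_j$ is
again an example. Hence $\widehat D=D$, which says that every $L_j$ is
subdirect in $D$.

Let $Y$ be a normal subgroup of $G_\omega$ contained in the base group of
$W$. Then $Y$ fixes every $j\in\{1,\ldots,\ell\}$. So it normalises each
$L_j$, and also each of the groups $D_{(j)}=\prod_{\tau(i)=j}D_i$. Because
$Y$ is normal, conjugation by $x\in G_\omega$ takes a $Y$-composition series
of a $Y$-invariant subgroup $A$ to one of $A^x$, and therefore
$c(A^x)=c(A)$. It follows that $c(L_j)=c(L_1)$ for all $j$, and that
$c(D)=\sum_jc(D_{(j)})=\ell c(D_{(1)})$. Theorem~\ref{additive} now gives
$$
c(M_\omega)=c(D)-\sum_jc(D:L_j)=\ell\bigl(c(D_{(1)})-c(D:L_1)\bigr).
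$$
So every coefficient of $c(M_\omega)$ is divisible by $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{divide}$]
By Lemmas~\ref{intrans} and~\ref{fixed}, we may assume that $G_\omega$ is
transitive on the $K_j$ and that the normaliser $X$ of $T_1$ in $G_\omega$
normalises none of them. We show that case~(b) holds. The set
$I=\{j\mid\sigma_1(K_j)\neq T_1\}$ is invariant under $X$.

Suppose that $I$ is empty, so that all the $K_j$ are subdirect in $M$. The
number $m$ of indices $j$ with $T_i\not\leq K_j$ does not depend on $i$. It
is positive because the $K_j$ are proper, and it is not~1 by the assumption
on $X$. Now $T_i\not\leq K_j$ precisely when the strip of $K_j$ covering
$T_i$ covers at least two factors. In the graph of strips for $D=N=M$, these
strips and the $T_i$ therefore span a subgraph in which all valencies are at
least~2. This contradicts Theorem~\ref{forest}.

The assumption on $X$ also excludes $|I|=1$ and, by Lemma~\ref{three},
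$|I|\geq3$. Hence $|I|=2$, and $X$ interchanges the two members of $I$. This
is the class $\CD_{2\sim}$, whose structure was studied in~\cite{PS07}; we
give a direct proof of what we need. For each $i$, exactly two of the groups
$\sigma_i(K_j)$ are proper, say $A_i$ and $B_i$. They are isomorphic, and
$T_i=A_iB_i$, so they appear in Table~\ref{tab}. Put $C_i=A_i\cap B_i$.

Let $K$ be one of the $K_j$ and put $P_i=\sigma_i(K)$. We claim that
$P_1'\leq K$. Each $P_i$ is almost simple with socle $P_i'$. Thus $K^\infty$
is subdirect in $\prod_iP_i'$, and is a product of strips. If the claim is
false, then one of these strips covers $P_1'$ and another factor, say $P_2'$.
Let $Z$ be the projection of $K$ to $T_1\times T_2$. For $i=1,2$, the group
$Z\cap T_i$ is normal in $P_i$ and does not contain $P_i'$, so it is trivial.
Hence $Z=\{(y,y\alpha)\mid y\in P_1\}$ for an isomorphism
$\alpha:P_1\to P_2$.

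Let $\widehat K$ be the intersection of the $K_j$ other than $K$, and let
$x\in P_1$. Since $M=K\widehat K$, we can write $(x,1)=(y,y\alpha)(u,v)$ with
$y\in P_1$, $u\in\sigma_1(\widehat K)$ and $v\in\sigma_2(\widehat K)$. Then
$u\in P_1\cap\sigma_1(\widehat K)\leq C_1$, and likewise $v\in C_2$. It
follows that $P_1=(C_2\alpha^{-1})C_1$, a product of two subgroups of order
$|C_1|<|A_1|$. This contradicts Lemma~\ref{equal} if $P_1=T_1$. It also
contradicts that lemma if $P_1$ is $\alt5$, $\mat{11}$ or $\Omega_7(q)$, as
these groups do not occur in the first column of Table~\ref{tab}. In the
remaining case $P_1\cong\Sp2{q^2}.2$ with $q$ even, and $q^2-1$ divides
$|P_1|$ but is coprime to $|C_1|=4(q^2+1)$. This proves the claim.

By the claim, $A_1'\cap B_1'$ lies in every $K_j$, and so in $M_\omega$. It
has index at most~4 in $C_1$, while $|C_1|\geq10$. Hence
$M_\omega\cap T_1\neq1$, and the same holds for every $T_i$ by conjugation.
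\end{proof}

\begin{proof}[Proof of Corollary~$\ref{simplestab}$]
As $M_\omega\neq1$, the plinth is non-abelian, and $k\geq2$. Suppose that the
group lies in $W$. Case~(a) of Theorem~\ref{divide} fails for $Y=1$. In
case~(b), $M_\omega\cap T_1$ would be a proper non-trivial normal subgroup of
$M_\omega$.
\end{proof}

\section{Graphs preserved by groups in product action}\label{final}

We now prove Theorems~\ref{local} and~\ref{main}. Let $\Gamma$, $G$ and $M$
satisfy the hypotheses of Theorem~\ref{local}. A transitive abelian group is
regular, so $M=T_1\times\cdots\times T_k$ with the $T_i$ non-abelian and
simple. Fix an edge $\{\omega,\beta\}$. Let $L=G_\omega^{\Gamma(\omega)}$ be
the local action, and let $L_0$ be the stabiliser of $\beta$ in $L$.

If $N$ is normal in $M$ and $N_\omega\neq1$, then $N_\omega$ acts
non-trivially on $\Gamma(\omega)$. Indeed, otherwise the transitivity of $M$
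would give $N_\alpha=N_\gamma$ for all adjacent vertices $\alpha$ and
$\gamma$, and $N_\omega$ would fix every vertex. In particular
$M_\omega^{\Gamma(\omega)}$ is a non-trivial normal subgroup of $L$.

The first lemma is of a kind familiar from the study of 2-arc-transitive
graphs in~\cite{Pra,LPS}. We include the short proof.

\begin{lemma}\label{meet}
If $k\geq2$, then $M_\omega\cap T_1=1$.
\end{lemma}

\begin{proof}
Suppose not, and put $N_i=M_\omega\cap T_i$. Each $N_i$ acts non-trivially on
$\Gamma(\omega)$. The product of the $N_i$ is normal in $G_\omega$, and so is
transitive on $\Gamma(\omega)$. As $N_i$ is normal in this product, it fixes
no neighbour of $\omega$.

Write $\alpha\equiv_i\gamma$ if the vertices $\alpha$ and $\gamma$ lie in the
same orbit of $\prod_{i'\neq i}T_{i'}$. These equivalence relations are
preserved by $M$ and permuted by $G$. We claim that $\Gamma(\omega)$ is not
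contained in one class of $\equiv_1$. If it were, then any two vertices with
a common neighbour would be equivalent, and by connectivity there would be at
most two classes. The perfect group $M$ permutes the classes transitively, so
there would be only one. Then $T_1$ would centralise a transitive group, and
hence be semiregular, whereas $N_1\neq1$.

If $L$ is almost simple or has prime degree, then the group induced by $N_2$
on $\Gamma(\omega)$ contains the socle of $L$, and so is transitive. This
contradicts the claim. Suppose therefore that $L$ is 2-transitive. Then the
number $w$ of indices $i$ with $\alpha\not\equiv_i\gamma$ is the same for all
pairs of distinct $\alpha,\gamma\in\Gamma(\omega)$, and $w\geq1$ by the
claim. Choose $\gamma\neq\beta$ in the $N_1$-orbit of $\beta$, and
$\delta\neq\gamma$ in the $N_2$-orbit of $\gamma$. Then $\beta$ and $\gamma$
are inequivalent just for $i=1$, while $\gamma$ and $\delta$ are inequivalent
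just for $i=2$. So $w=1$, and yet $\beta$ and $\delta$ are inequivalent for
two values of $i$, a contradiction.
\end{proof}

For a prime $p$, let us say that a finite group $A$ has \emph{property}
$(*_p)$ if $A^\infty$ has no composition factor of order $p$ and $A/A^\infty$
has cyclic Sylow $p$-subgroups. In that case, for any group $Y$ of operators,
each $Y$-composition factor of $A$ that is a $p$-group has order $p$. The
property passes to every normal subgroup $B$ of $A$, since
$(B\cap A^\infty)/B^\infty$ is a $p'$-group. Also, $A$ has the property
whenever its quotient by a normal $p'$-subgroup does.

\begin{lemma}\label{hering}
A subgroup $A$ of $\GL dp$ that is transitive on the non-zero vectors has
property $(*_p)$.
\end{lemma}

\begin{proof}
By Hering's theorem~\cite{Her}, as stated in~\cite[Appendix~1]{Lie}, one of
the following holds.
\begin{enumerate}
\item[(i)] $A\leq\GaL1{p^d}$.
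\item[(ii)] $A\leq\GaL ms$ with $s^m=p^d$ and $m\geq2$, and $A$ has a normal
subgroup $\SL ms$, $\Sp ms$, or ${\sf G}_2(s)'$ with $m=6$ and $p=2$.
\item[(iii)] $d=2$, $p\in\{5,7,11,19,23,29,59\}$, and $A$ normalises
${\sf Q}_8$ or $\SL25$ and has order prime to $p$.
\item[(iv)] $p^d=3^4$, and either $A$ has a normal subgroup $2^{1+4}$ with
quotient contained in $\sy5$, or $\SL25\trianglelefteq A\leq\GaL29$.
\item[(v)] $A$ is $\alt6$ or $\alt7$ with $p^d=2^4$, or $\SL2{13}$ with
$p^d=3^6$.
\end{enumerate}
In each case $A^\infty$ is trivial or is an extension of a $p'$-group by a
non-abelian simple group. It remains to consider $A/A^\infty$. The assertion
is clear in cases~(i), (iii) and~(v), and in case~(iv) the Sylow 3-subgroups
of $A$ have order at most~3. In case~(ii), if $A$ is soluble then
$A\leq\GL2p$, whose Sylow $p$-subgroups have order $p$. If $A^\infty$ is
$\Sp42'$ or ${\sf G}_2(2)'$, then $|A:A^\infty|\leq2$. Otherwise
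$(A\cap\GL ms)/A^\infty$ has order dividing $s-1$, and $A/(A\cap\GL ms)$ is
cyclic.
\end{proof}

\begin{lemma}\label{nota}
Case~{\rm(a)} of Theorem~$\ref{divide}$ does not hold.
\end{lemma}

\begin{proof}
Suppose that it does. Let $G_\omega^{[1]}$ be the kernel of $G_\omega$ on
$\Gamma(\omega)$, put
$G_{\omega\beta}^{[1]}=G_\omega^{[1]}\cap G_\beta^{[1]}$, and use the same
notation for $M$. By the Thompson--Wielandt theorem (see~\cite{Gar}),
$G_{\omega\beta}^{[1]}$ has prime power order. Put
$M_0=L_0\cap M_\omega^{\Gamma(\omega)}$. Considering the action on
$\Gamma(\beta)$, and conjugating by an element of $G$ that interchanges
$\omega$ and $\beta$, we see that
\begin{equation}\label{kernel}
M_\omega^{[1]}/M_{\omega\beta}^{[1]}\mbox{ is isomorphic to a normal subgroup
of $L_0$ contained in $M_0$.}
\end{equation}
By Burnside's theorems, $L$ is almost simple or affine.

Suppose first that $L$ is almost simple with socle $S$. Then $S$ occurs
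exactly once as a composition factor of $M_\omega^{\Gamma(\omega)}$. It is
not a composition factor of $L_0$, since $L_0\cap S<S$ and $L/S$ is soluble.
By~\eqref{kernel}, $S$ occurs exactly once as a composition factor of
$M_\omega$. This contradicts case~(a) with $Y=1$.

So $L=V\rtimes L_0$, where $V$ is elementary abelian of order $p^d$ and $L_0$
is irreducible on $V$. Either $d=1$, or $L_0$ is transitive on the non-zero
vectors. We have $M_\omega^{\Gamma(\omega)}=V\rtimes M_0$.

We check that $G_{\omega\beta}^{[1]}$ has order prime to $p$. Since
$O_p(L_0)=1$, the group $O_p(G_{\omega\beta})$ lies in $G_\omega^{[1]}$, and
so equals $O_p(G_\omega^{[1]})$. It is therefore normal in $G_\omega$, and by
symmetry in $G_\beta$. As $\langle G_\omega,G_\beta\rangle$ is transitive on
the edges, $O_p(G_{\omega\beta})=1$. The normal subgroup
$G_{\omega\beta}^{[1]}$ has prime power order, so this order is prime to $p$.

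Let $Y$ be the intersection of $G_\omega$ with the base group of $W$. Then
$M_\omega\leq Y$, and $|G_\omega:Y|$ divides $\ell!$. By Clifford's theorem,
$V$ is a direct sum of simple $Y$-submodules of a common order $q$; let $a$
be their number. Distinct simple submodules intersect trivially, and the
images under $G_\omega$ of any one of them cover $V$. Hence there are exactly
$(q^a-1)/(q-1)$ simple $Y$-submodules, and $G_\omega/Y$ permutes them
transitively. Thus
\begin{equation}\label{factorial}
(q^a-1)/(q-1)\quad\mbox{divides}\quad\ell!.
\end{equation}

We claim that $M_\omega$ has exactly $a$ $Y$-composition factors of order
$q$. Those of $V$ account for $a$, so we must show that neither
$M_\omega^{[1]}$ nor $M_\omega^{\Gamma(\omega)}/V\cong M_0$ has one. If
$q=p$, then $Y$ fixes every one-dimensional subspace of $V$, and so acts by
scalars. Then $M_0$ is a $p'$-group, and so is $M_\omega^{[1]}$,
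by~\eqref{kernel} and the fact that $p$ does not divide
$|G_{\omega\beta}^{[1]}|$. If $q>p$, then $d>1$, and $L_0$ has property
$(*_p)$ by Lemma~\ref{hering}. Hence so do $M_0$ and, by~\eqref{kernel},
$M_\omega^{[1]}$. Their $Y$-composition factors of $p$-power order therefore
have order $p\neq q$. This proves the claim.

Case~(a) now implies that $\ell$ divides $a$. So $a\geq2$ and,
by~\eqref{factorial}, $(q^a-1)/(q-1)$ divides $a!$. This is false for $a=2$,
and for $(q,a)=(2,6)$. In all other cases Zsigmondy's theorem~\cite{Zsi}
provides a prime $r$ modulo which $q$ has order $a$. Then $r$ divides
$(q^a-1)/(q-1)$ and $r>a$, which is the final contradiction.
\end{proof}

The two remaining theorems follow quickly.

\begin{proof}[Proof of Theorem~$\ref{local}$]
By Lemma~\ref{nota}, case~(b) of Theorem~\ref{divide} holds. Then $k=1$ by
Lemma~\ref{meet}, so $M$ is one of the simple groups listed. A wreath product
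$W$ with a transitive simple subgroup has $\ell=2$,
by~\cite[Theorem~1.1]{BPS04}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
The local action is 2-transitive, so Theorem~\ref{local} shows that $\ell=2$
and $M$ is simple. As noted in Section~\ref{cs}, the inclusion is then not in
the class $\CD_{2\not\sim}$. By~\cite[Theorem~1.1]{LPS}, the only other
possibilities are the graphs in~(a) and~(b).
\end{proof}

\end{document}
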